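\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\fsl}{\mathfrak{sl}(2|1)}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{On coloured Links--Gould polynomials modulo powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all coloured Links--Gould polynomials $V_n$ of an untwisted Whitehead double are congruent to $1$ modulo $2$. It follows that, for any $k,g\ge1$, there are infinitely many prime knots of genus $g$ for which $V_n\equiv1\pmod{2^k}$ for all $n$ at once.

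Thus, modulo any power of two, the whole family of typical $\fsl$ invariants detects neither the unknot nor the Seifert genus. The corresponding questions over the integers remain open.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an oriented knot in $S^3$. For each $n\ge1$, the quantum supergroup $U_q(\fsl)$ has a one-parameter family of simple modules of dimension $4n$, which gives a knot polynomial
\be
V_n(K;t)\in\Z[q^{\pm1},t^{\pm1}],\qquad V_n(\text{unknot};t)=1.
\ee
The polynomial $V_1$ is the Links--Gould invariant~\cite{LG}, and the others are its coloured versions~\cite{GPM,GHKKW}. Up to a change of variables, they are the invariants that Garoufalidis and Kashaev obtained from a Nichols algebra of rank two, see~\cite{GK,Liu}. Kashaev and Mangazeev conjecture that $V_1$ also arises from their braided exterior algebra on two generators, and they propose to construct coloured invariants by the same method~\cite{KM}.

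Much of the interest in these polynomials comes from the genus bound~\cite{KT,GHKKW,GLN}
\be\label{eq:bound}
\deg_tV_n(K;t)\le4\operatorname{genus}(K),
\ee
where $\deg_t$ is the difference between the highest and the lowest exponent. For $n=2$, equality holds for all $352.2$ million tabulated knots with at most $19$ crossings~\cite{GL,GLN}. Garoufalidis and L\'opez Neumann ask whether every knot attains equality for some $n$, see~\cite[Section~1.2]{GLN}. A positive answer would imply that the family $(V_n)_{n\ge1}$ detects the unknot. Untwisted Whitehead doubles $\Wh(J)$ are a natural test, because their Alexander polynomial is trivial~\cite{Seifert}, while their Links--Gould polynomial need not be~\cite{Kohli}.

The main result of this paper is that the triviality of the Alexander polynomial of a double persists, modulo two, at generic $q$ and in every colour:
\be\label{eq:main}
V_n(\Wh(J);t)\equiv1\pmod 2,\qquad\text{for all knots }J\text{ and all }n\ge1.
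\ee
From this we obtain, for each $k$, prime knots of any positive genus whose polynomials $V_n$ are all trivial modulo $2^k$. In particular, the question of Garoufalidis and L\'opez Neumann has a negative answer for $\fsl$ when the coefficients are taken in $\Z/2^k\Z$.

This falls short of the integral problem. We produce no nontrivial knot with $V_n=1$, and we prove nothing for odd primes. The closest earlier results known to us concern the Jones polynomial, which is trivial modulo $2^k$ on the knots of Eliahou and Fromentin~\cite{EF}, see also~\cite{Pagel}. Those results treat a single polynomial in one variable. Here the same knot works for infinitely many polynomials in two variables.

The proof has two steps. First, we show that $V_n(J;1)\equiv1\pmod2$ for every knot $J$. This step was suggested by the congruences of Rudolph~\cite{Rudolph} and Morton--Ryder~\cite{MR} between HOMFLY and Kauffman invariants. Second, in the spirit of Habiro's expansion~\cite{Habiro}, we write the operator of the long knot $J$ as a linear combination of encircling loops. The first step allows us to arrange these loops in pairs of opposite orientations, without dividing by two. A symmetry of the Whitehead link then makes the two members of each pair contribute equally.

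\subsection*{Outline}
Section~\ref{sec:kac} collects the facts about Kac modules that we need. In Section~\ref{sec:selfdual}, we study the value $t=1$ and prove Theorem~\ref{thm:parity}. In Section~\ref{sec:loops}, we expand long knots in terms of encircling loops. Section~\ref{sec:sat} applies this expansion to satellite knots and contains Theorems~\ref{thm:double} and~\ref{thm:genus}.

\section{Kac modules and the polynomials \texorpdfstring{$V_n$}{Vn}}\label{sec:kac}

This section fixes conventions. The material is standard, see~\cite{GPM,GLN} and \cite[Section~2]{ALV}.

\subsection{Notation}
Let $q^{1/2}$ be an indeterminate, and let
\be
\cO:=\Z[q^{\pm1/2}]_{(2)}
\ee
be the localisation at the prime ideal $(2)$. A Laurent polynomial with at least one odd coefficient is a unit of $\cO$. An integral Laurent polynomial is divisible by $2^k$ over $\cO$ if and only if it is divisible by $2^k$ over $\Z$, so we may prove all congruences over $\cO$.

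For $n\ge1$, we set
\be
\chi_n(y):=\frac{y^n-y^{-n}}{y-y^{-1}},\qquad [n]:=\chi_n(q),\qquad
\omega_n(t):=t+t^{-1}-q^n-q^{-n}.
\ee
The elements $[n]$ and $\omega_n(1)$ are units of $\cO$.

\subsection{Kac modules}
The odd positive roots $\beta_1,\beta_2$ of $\fsl$ satisfy $(\beta_i,\beta_i)=0$ and $(\beta_1,\beta_2)=-1$, and the Weyl vector is $\rho=-\beta_2$. We use the orthogonal basis
\be
\alpha:=\beta_1-\beta_2,\qquad \beta:=\beta_1+\beta_2,\qquad (\alpha,\alpha)=2,\quad(\beta,\beta)=-2.
\ee
For $n\ge1$, let $M_n(s)$ be the Kac module of $U_q(\fsl)$ with an even highest weight vector of weight $\lambda$, where
\be
\lambda+\rho=\tfrac12(n\alpha-s\beta).
\ee
This is the module $V(n-1,a)$ of~\cite{GLN,ALV} with $s=2a+n$. The parameter $s$ will always be an integer plus a $\Z$-linear combination of indeterminates.

We work in the ribbon category of finite-dimensional weight modules, and we use the following facts.
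\begin{itemize}
\item[(K1)] The module $M_n(s)$ has dimension $4n$ and is generated by its highest weight line, so its endomorphisms are scalars. If $s\ne\pm n$, it is \emph{typical}, that is simple, projective and injective, and its dual is $M_n(-s)$.
\item[(K2)] With $x:=e^{-\beta/2}$ and $y:=e^{\alpha/2}$, its supercharacter is
\be\label{eq:char}
x^s\chi_n(y)\,\Omega,\qquad \Omega:=x+x^{-1}-y-y^{-1}.
\ee
A tensor product of Kac modules has a filtration whose factors are Kac modules, up to a change of parity.
\item[(K3)] The twist acts on $M_n(s)$ by $q^{(n^2-s^2)/2}$. The braiding on $M_1(s)^{\otimes2}$ has the eigenvalues
\be\label{eq:eigen}
q^{-(1-s)^2/2},\qquad q^{-(1+s)^2/2},\qquad -q^{(1-s^2)/2}.
\ee
\item[(K4)] A $0$-framed loop coloured by a module $Y$, encircling a strand coloured by $M_n(s)$, acts by the supercharacter of $Y$ evaluated at $(x,y)=(q^{s},q^{-n})$ or at $(x,y)=(q^{-s},q^{n})$, according to its orientation.
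\item[(K5)] In the Poincar\'e--Birkhoff--Witt bases, the duality morphisms of $M_n(s)$ have entries in $\cO[q^{\pm s/2}]$. The braiding of $M_n(s)$ with $M_{n'}(s')$ is $q^{-ss'/2}$ times an invertible matrix over $\cO[q^{\pm s/2},q^{\pm s'/2}]$.
\end{itemize}
The reason for (K5) is that the only denominators in the defining relations and in the quasi-$R$-matrix are $q-q^{-1}$ and $q$-factorials, and these are units of $\cO$.

\subsection{Long knots and encircling loops}
A knot $J$, given the zero framing and cut open at a point, defines an endomorphism $Z_J$ of every module, and this endomorphism is natural. It acts on $M_n(s)$ by the scalar $V_n(J;q^s)$, which is our definition of $V_n$. The polynomial $V_n$ is multiplicative under connected sum, and by~\cite[Section~3]{GLN},
\be\label{eq:sym}
V_n(J;t)=V_n(J;t^{-1})\in\Z[q^{\pm1},t^{\pm1}].
\ee

For $l\ge1$ and $r\in\Z$, let $O_{l,r}$ be the natural endomorphism given by an encircling loop coloured by $M_l(r)$, and let $\overline O_{l,r}$ be given by the same loop with the opposite orientation. By (K2) and (K4), we can choose the orientation so that
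\be\label{eq:loop}
O_{l,r}\vert_{M_n(s)}=q^{rs}\chi_l(q^n)\,\omega_n(q^s),\qquad
\overline O_{l,r}\vert_{M_n(s)}=q^{-rs}\chi_l(q^n)\,\omega_n(q^s).
\ee

The next lemma is known, see~\cite{GHKKW}. We include the argument to fix it in our variables.

\begin{lemma}\label{lem:g}
For any knot $J$ and any $n\ge1$, there is $g_n(J;t)\in\Z[q^{\pm1},t^{\pm1}]$ such that
\be\label{eq:g}
V_n(J;t)=1+\omega_n(t)\,g_n(J;t),\qquad g_n(J;t)=g_n(J;t^{-1}).
\ee
\end{lemma}
\begin{proof}
The simple quotient of $M_n(n)$ is the $(n-1)$-st $q$-symmetric power of the vector representation $\C^{2|1}$. It is cut out of a tensor power by an idempotent of the Hecke algebra. The vector representation gives the same specialisation of the HOMFLY polynomial as $\mathfrak{gl}(1)$. Hence every $0$-framed knot coloured by this quotient evaluates to $1$, the unknot included, and $V_n(J;q^n)=1$.

By~\eqref{eq:sym}, the polynomial $V_n(J;t)-1$ vanishes at both roots $q^{\pm n}$ of the monic polynomial $t\,\omega_n(t)$, and~\eqref{eq:g} follows.
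\end{proof}

\section{The self-dual value \texorpdfstring{$t=1$}{t=1}}\label{sec:selfdual}

In this section, $W:=M_1(0)$ and $a:=q^{1/2}$. By (K1)--(K3), the module $W$ is simple and self-dual, its quantum dimension is zero, and its twist is $a$. It is the vector representation of $\mathfrak{osp}(2|2)\simeq\fsl$, so one expects a skein relation of Kauffman type. We derive the relation in the form that we need.

\subsection{A skein relation}
Choose an isomorphism $f\colon W\to W^*$. It turns the evaluation and the coevaluation into morphisms
\be
\cap\colon W\otimes W\to\mathbf 1,\qquad \cup\colon\mathbf 1\to W\otimes W.
\ee
As $W$ is simple, the transpose of $f$ is $\pm f$. An unoriented diagram evaluated with $\cap$ and $\cup$ therefore has, up to sign, the same value as any of its orientations. Let $\sigma$ be the braiding of $W\otimes W$, and let $E:=\cup\circ\cap$.

\begin{lemma}\label{lem:skein}
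The following relation holds for one choice of the sign:
\be\label{eq:skein}
\sigma-\sigma^{-1}=(a^{-1}-a)(\id\pm E).
\ee
\end{lemma}
\begin{proof}
We first show that all nilpotent endomorphisms of $W\otimes W$ are proportional. By~\eqref{eq:char}, the Kac factors of $W\otimes W$ are $M_1(-1)$, $M_2(0)$ and $M_1(1)$. The module $M_2(0)$ is typical, so it splits off, and the complement $Q$ fits into an exact sequence
\be
0\to M_1(-1)\to Q\to M_1(1)\to0.
\ee
There are no nonzero morphisms between $Q$ and $M_2(0)$. The submodule $M_1(-1)$ is generated by the highest weight line of $W\otimes W$, so every endomorphism preserves it. By (K1), a nilpotent endomorphism acts by zero on each of the three Kac factors. It is thus induced by a morphism $M_1(1)\to M_1(-1)$. The highest weight of $M_1(1)$ is $0$, and $M_1(-1)$ has the weights $\beta,\beta_1,\beta_2,0$, each with multiplicity one. The space of such morphisms therefore has dimension at most one.

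The operator $E$ is nonzero, and $E^2=0$ because the quantum dimension of $W$ vanishes. By~\eqref{eq:eigen}, the eigenvalues of $\sigma$ are $a^{-1}$ and $-a$, so $\sigma-\sigma^{-1}-(a^{-1}-a)\id$ is nilpotent. It follows that
\be
\sigma-\sigma^{-1}-(a^{-1}-a)\id=cE
\ee
for a scalar $c$. The partial quantum traces of $\sigma^{\pm1}$, $\id$ and $E$ over the second factor are $a^{\pm1}$, $0$ and a sign, respectively. Hence $c=\pm(a-a^{-1})$.
\end{proof}

Let $T$ be a diagram of a $(1,1)$-tangle, possibly with closed components, with the blackboard framing and with the open strand oriented upward. Colouring all components by $W$ gives a scalar $\langle T\rangle$, which lies in $\cO$ by (K5). Its class modulo $2$ does not depend on the orientations of the closed components. We also define
\be\label{eq:S}
S(T):=\sum_{o}a^{w(T,o)},
\ee
where $o$ runs over the orientations of the closed components, and $w$ is the writhe.

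\begin{proposition}\label{prop:linking}
For any $T$, we have $\langle T\rangle\equiv S(T)\pmod2$. In particular, $\langle T\rangle$ modulo $2$ depends only on the linking matrix of $T$.
\end{proposition}
\begin{proof}
Let $T_+,T_-$ differ at one crossing, and let $T_0,T_\infty$ be its two smoothings. By Lemma~\ref{lem:skein},
\be\label{eq:kauff}
\langle T_+\rangle+\langle T_-\rangle\equiv(a+a^{-1})\big(\langle T_0\rangle+\langle T_\infty\rangle\big)\pmod 2.
\ee
Moreover, $\langle T\rangle$ is a regular isotopy invariant, a kink multiplies it by $a^{\pm1}$, a split circle multiplies it by $0$, and the trivial strand has the value $1$. These rules determine $\langle T\rangle$ modulo $2$, by the usual induction that reduces a diagram to descending diagrams and to diagrams with fewer crossings.

The sum $S(T)$ obeys the same rules. This is clear except for~\eqref{eq:kauff}, since a split circle multiplies $S(T)$ by $2$. Each orientation of $T_\pm$ is compatible with exactly one smoothing. The orientations of $T_0$ not obtained in this way alternate around the site, and so do those of $T_\infty$. These two sets correspond bijectively, with equal writhes. With a suitable labelling of the smoothings, we obtain
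\be
S(T_+)-S(T_-)=(a-a^{-1})\big(S(T_0)-S(T_\infty)\big),
\ee
which reduces to~\eqref{eq:kauff}.
\end{proof}

\begin{remark}
The sum~\eqref{eq:S} is the $\mathfrak{so}(2)$ specialisation of the Kauffman polynomial, evaluated by Lickorish and Millett~\cite{LM}. It differs from the $\mathfrak{osp}(2|2)$ specialisation only by a sign in the parameters, and this is the source of the prime $2$.
\end{remark}

\subsection{Passage to higher colours}

\begin{theorem}\label{thm:parity}
For any knot $J$ and any $n\ge1$, we have
\be
V_n(J;1)\equiv1\pmod2.
\ee
Equivalently, the coefficient of $t^0$ in $g_n(J;t)$ is divisible by $2$.
\end{theorem}
\begin{proof}
Let $T_n(J)$ be the $(1,1)$-tangle whose closed components form the $0$-framed $n$-parallel of $J$, and whose open strand is a $0$-framed meridian of $J$, cut open. Its linking matrix does not depend on $J$. By Proposition~\ref{prop:linking},
\be\label{eq:compare}
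\langle T_n(J)\rangle\equiv\langle T_n(\text{unknot})\rangle\pmod2.
\ee

We may regard the $n$ parallel components as one component coloured by $W^{\otimes n}$. The value of a diagram is additive over a filtration of the colour of a closed component. By~\eqref{eq:char}, the multiplicities $c_n(m,j)\in\Z$ of the factors $M_m(j)$ of $W^{\otimes n}$, counted with the signs of their parities, are determined by
\be
\sum_{m\ge1}\sum_{j\in\Z}c_n(m,j)\,x^j\chi_m(y)=\Omega^{n-1}.
\ee
This formula shows that
\be\label{eq:mult}
c_n(m,j)=c_n(m,-j),\qquad c_n(m,j)=0\ \text{ for }m>n,\qquad c_n(n,0)=(-1)^{n-1}.
\ee
The closed component is a loop around the open strand with the knot $J$ tied locally in it. When it is coloured by $M_m(j)$, the local knot gives the factor $V_m(J;q^j)$, and the loop gives $[m]\,\omega_1(1)$ by~\eqref{eq:loop}. Therefore
\be
\langle T_n(J)\rangle=\omega_1(1)\sum_{m,j}c_n(m,j)\,[m]\,V_m(J;q^j).
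\ee
The terms with indices $j$ and $-j$ are equal, by~\eqref{eq:sym} and~\eqref{eq:mult}. Only $j=0$ survives modulo $2$, and~\eqref{eq:compare} becomes
\be
\sum_{m=1}^nc_n(m,0)\,[m]\,\big(V_m(J;1)-1\big)\equiv0\pmod2.
\ee
As $c_n(n,0)[n]$ is a unit of $\cO$, the first assertion follows by induction on $n$.

Since $\omega_n(1)$ is a unit, that assertion is equivalent to $g_n(J;1)\equiv0\pmod2$. By the symmetry of $g_n$, the value $g_n(J;1)$ is congruent to the coefficient of $t^0$.
\end{proof}

\section{An expansion of long knots in encircling loops}\label{sec:loops}

We now compare $Z_J$ with the operators $O_{l,r}$ on tensor products such as $M_n(s)\otimes M_n(s)^*$. These modules are not semisimple, so equality of eigenvalues is not sufficient, and we use a deformation instead.

By a \emph{loop operator} we mean a finite sum
\be
Y=\sum_{l\ge1,\ r\in\Z}b_{l,r}O_{l,r},\qquad b_{l,r}\in\cO.
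\ee
For such a sum, we write $\overline Y:=\sum b_{l,r}\overline O_{l,r}$.

\begin{lemma}\label{lem:interp}
For any $h_1,\dots,h_d\in\cO[t^{\pm1}]$, there is a loop operator $Y$ such that
\be
Y\vert_{M_m(s)}=\omega_m(q^s)\,h_m(q^s),\qquad
\overline Y\vert_{M_m(s)}=\omega_m(q^s)\,h_m(q^{-s}),
\ee
for all $m\le d$ and all $s$.
\end{lemma}
\begin{proof}
The function $\chi_l(y)$ is a monic polynomial of degree $l-1$ in $y+y^{-1}$. Thus
\be
\det\big(\chi_l(q^m)\big)_{l,m=1}^d=\prod_{1\le m<m'\le d}\big(q^{m'}+q^{-m'}-q^{m}-q^{-m}\big),
\ee
which is a unit of $\cO$. For each $r\in\Z$, we can therefore find unique $b_{1,r},\dots,b_{d,r}\in\cO$ such that, for all $m\le d$, the sum $\sum_lb_{l,r}\chi_l(q^m)$ is the coefficient of $t^r$ in $h_m$. Only finitely many $b_{l,r}$ are nonzero, and the statement follows from~\eqref{eq:loop}.
\end{proof}

\begin{lemma}\label{lem:density}
Let $X=M_{n}(s_1)\otimes\dots\otimes M_{n}(s_e)$, with $e\ge1$. There is an integer $d$ with the following property. If an $\cO$-linear combination of the operators $\id$, $Z_J$, $O_{l,r}$ and $\overline O_{l,r}$ vanishes on $M_m(s)$ for all $m\le d$ and all $s$, then it vanishes on $X$.
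\end{lemma}
\begin{proof}
Replace $s_1$ by a new indeterminate $u$, and call the resulting module $X(u)$. By (K2), its Kac factors have the form
\be
M_m(u+s_2+\dots+s_e+j),\qquad j\in\Z,\quad m\le d,
\ee
where $d$ depends only on $n$ and $e$. They are all typical, so $X(u)$ is their direct sum. By naturality, the given combination vanishes on $X(u)$.

By (K5), its matrix entries on $X(u)$ are Laurent polynomials in $q^{u/2}$. Indeed, in $Z_J$ the scalar prefactors of the braidings cancel, because $J$ is $0$-framed. In $O_{l,r}$ and $\overline O_{l,r}$ they are monomials, because $r\in\Z$. We can therefore substitute $u=s_1$.
\end{proof}

\begin{proposition}\label{prop:expansion}
Let $J$ be a knot, and let $X$ be as in Lemma~\ref{lem:density}.
\begin{itemize}
\item[(i)] There is a loop operator $Y$ such that
\be
Z_J\vert_X=(\id+Y+\overline Y)\vert_X.
\ee
\item[(ii)] If $V_m(J;t)\equiv1\pmod{2^k}$ for all $m\ge1$, then there is a loop operator $Y'$ such that
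\be
Z_J\vert_X=(\id+2^kY')\vert_X.
\ee
\end{itemize}
\end{proposition}
\begin{proof}
Let $d$ be given by Lemma~\ref{lem:density}. Write $g_m(J;t)=\sum_jg_{m,j}t^j$, and set
\be
h_m(t):=\tfrac12g_{m,0}+\sum_{j>0}g_{m,j}t^j.
\ee
By Theorem~\ref{thm:parity}, the polynomial $h_m$ has coefficients in $\cO$, and by Lemma~\ref{lem:g},
\be
V_m(J;t)=1+\omega_m(t)\big(h_m(t)+h_m(t^{-1})\big).
\ee
Let $Y$ be the loop operator that Lemma~\ref{lem:interp} assigns to $h_1,\dots,h_d$. Then $Z_J-\id-Y-\overline Y$ vanishes on $M_m(s)$ for all $m\le d$ and all $s$, and hence on $X$. This proves (i).

Under the assumption of (ii), each $g_m(J;t)$ is divisible by $2^k$, because $t\,\omega_m(t)$ is monic. We apply the same two lemmas to the polynomials $2^{-k}g_m(J;t)$.
\end{proof}

\section{Satellite knots}\label{sec:sat}

A \emph{pattern} is an oriented link $P\cup A\subset S^3$ with two components, in which $A$ is unknotted. The knot $P$ lies in the solid torus complementary to $A$. Tying this solid torus into a knot $J$, with the zero framing, gives the satellite knot $P(J)$. If $J$ is the unknot, then $P(J)=P$.

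We call a pattern \emph{reversible} if the oriented links $P\cup A$ and $P\cup(-A)$ are isotopic by an isotopy that carries $P$ to itself.

\begin{lemma}\label{lem:wh}
The Whitehead pattern, with either clasp and any number of full twists, is reversible.
\end{lemma}
\begin{proof}
Regard $S^3$ as the unit sphere in $\C^2$, with $A=\{z=0\}$. The knot $P$ consists of two oppositely oriented strands running along the circle $\{w=0\}$. We place the clasp at $z=1$ and the twists at $z=-1$. Each of these two tangles is invariant under the half-turns about three perpendicular axes. We can therefore arrange that the rotation
\be
(z,w)\mapsto(\bar z,-\bar w)
\ee
preserves $P$ and exchanges the two strands. It also reverses the direction of the circle $\{w=0\}$, so it preserves the orientation of $P$. It reverses the orientation of $A$, and it is isotopic to the identity of $S^3$.
\end{proof}

\subsection{Congruences for satellites}

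\begin{theorem}\label{thm:double}
Let $P\cup A$ be a pattern, and let $J$ be a knot.
\begin{itemize}
\item[(i)] If the pattern is reversible, then
\be
V_n(P(J);t)\equiv V_n(P;t)\pmod2,\qquad\forall n\ge1.
\ee
In particular, congruence~\eqref{eq:main} holds for every untwisted Whitehead double.
\item[(ii)] If $V_m(J;t)\equiv1\pmod{2^k}$ for all $m\ge1$, then, for any pattern,
\be
V_n(P(J);t)\equiv V_n(P;t)\pmod{2^k},\qquad\forall n\ge1.
\ee
\end{itemize}
\end{theorem}
\begin{proof}
Give $P$ the zero framing and colour it by $M_n(s)$, where $s$ is an indeterminate and $t=q^s$. Choose a disc bounded by $A$ that meets $P$ transversely in at least one point. The strands through this disc carry a tensor product $X$ of copies of $M_n(s)$ and of its dual $M_n(-s)$, so Proposition~\ref{prop:expansion} applies to $X$.

For an endomorphism $F$ of $X$, replace $A$ by a coupon labelled by $F$, and cut $P$ open away from the disc. The resulting diagram acts on $M_n(s)$ by a scalar $\varphi(F)$, which is linear in $F$. By the cabling property of the Reshetikhin--Turaev functor,
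\be\label{eq:phi}
\varphi(\id)=V_n(P;t),\qquad \varphi(Z_J)=V_n(P(J);t).
\ee
The scalars $\varphi(O_{l,r})$ and $\varphi(\overline O_{l,r})$ are the invariants of the $0$-framed links $P\cup(\pm A)$, cut open along $P$, with the second component coloured by $M_l(r)$. They belong to $\cO[t^{\pm1/2}]$ by (K5), since the powers of $q^{s^2/2}$ cancel for the zero framing.

If the pattern is reversible, these two scalars are equal. Hence $\varphi(\overline Y)=\varphi(Y)$ for every loop operator $Y$. Proposition~\ref{prop:expansion}(i) and~\eqref{eq:phi} give
\be
V_n(P(J);t)-V_n(P;t)=\varphi(Y)+\varphi(\overline Y)=2\varphi(Y)\in2\,\cO[t^{\pm1/2}].
\ee
For the untwisted Whitehead pattern, $P$ is the unknot, and Lemma~\ref{lem:wh} gives~\eqref{eq:main}.

In the situation of (ii), the same difference equals $2^k\varphi(Y')$ by Proposition~\ref{prop:expansion}(ii).
\end{proof}

\begin{remark}
A reversible pattern has winding number zero. Theorem~\ref{thm:double}(i) is thus an analogue of Seifert's theorem~\cite{Seifert} that, for winding number zero, the Alexander polynomial of $P(J)$ does not depend on $J$. It cannot be improved to an equality, as the Links--Gould polynomial of the untwisted double of the trefoil is nontrivial~\cite{Kohli}.
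\end{remark}

\subsection{Knots with trivial polynomials modulo \texorpdfstring{$2^k$}{a power of two}}

\begin{theorem}\label{thm:genus}
For any $k\ge1$ and $g\ge1$, there are infinitely many prime knots $K$ of genus $g$ such that
\be
V_n(K;t)\equiv1\pmod{2^k},\qquad\forall n\ge1.
\ee
\end{theorem}
\begin{proof}
Let $D$ be the untwisted Whitehead double of the trefoil. For $i\ge1$, let $J_i$ be the connected sum of $2^{k-1}i$ copies of $D$. By Theorem~\ref{thm:double}(i), we have $V_n(D;t)=1+2f_n$ with $f_n\in\Z[q^{\pm1},t^{\pm1}]$, so that
\be
V_n(J_i;t)=(1+2f_n)^{2^{k-1}i}\equiv1\pmod{2^k},\qquad\forall n\ge1.
\ee
Let $K_i$ be the $(g,1)$-cable of $\Wh(J_i)$, with $g$ longitudinal strands. For $g=1$, this means $K_i=\Wh(J_i)$. In both the Whitehead pattern and the $(g,1)$-cable pattern, the knot $P$ is the unknot. Two applications of Theorem~\ref{thm:double}(ii) give $V_n(K_i;t)\equiv1\pmod{2^k}$ for all $n$.

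The knot $\Wh(J_i)$ is nontrivial and has genus one, so it is prime. For $g\ge2$, its $(g,1)$-cable is prime and has genus $g$, see~\cite{Schubert}. Finally, the JSJ decomposition of the exterior of $K_i$ contains exactly $2^{k-1}i$ trefoil exteriors, so the knots $K_i$ are pairwise distinct.
\end{proof}

\begin{remark}
For these knots, the reduction of $V_n$ modulo $2^k$ has $t$-degree $0$ for every $n$, while the right-hand side of~\eqref{eq:bound} is $4g$. If one of them attains equality in~\eqref{eq:bound} over $\Z$, then the extreme coefficients that certify its genus are divisible by $2^k$.
\end{remark}

\section{Conclusions and Discussion}

We have proved that, modulo two, the coloured Links--Gould polynomials of a satellite with a reversible pattern do not depend on the companion. The cause is the congruence $V_n(J;1)\equiv1$, which comes from the coincidence of the $\mathfrak{osp}(2|2)$ and $\mathfrak{so}(2)$ skein theories in characteristic two. As a result, over any coefficient ring in which $2$ is nilpotent, the family $(V_n)_{n\ge1}$ does not distinguish the unknot from prime knots of arbitrary genus. A proof that this family detects the genus or the unknot over $\Z$ cannot be independent of the characteristic.

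The following questions remain open.
\begin{itemize}
\item Is there a nontrivial knot with $V_1=1$, or with $V_1\equiv1$ modulo an odd prime?
\item All knots constructed here are satellites. Can a hyperbolic knot satisfy $V_n\equiv1\pmod2$ for all $n$?
\item Does a similar failure occur for the invariants of $U_q(\mathfrak{gl}(N|1))$ with $N\ge3$ considered in~\cite{KM}? Our argument relies on the isomorphism $\fsl\simeq\mathfrak{osp}(2|2)$, which is special to $N=2$.
\end{itemize}

\end{document}
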